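\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
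\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of effective equidistribution]{A short proof of effective
equidistribution for $\mathrm{SO}(2,2)$ and $\mathrm{SO}(3,1)$ in quotients of
$\mathrm{SL}_4(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zuo Lin proved that expanding translates of horospherical orbits of
$\mathrm{SO}(2,2)$ and $\mathrm{SO}(3,1)$ equidistribute at a polynomial rate in
lattice quotients of $\mathrm{SL}_4(\mathbb{R})$, unless the initial point is close to
a periodic orbit of small volume. We give a short proof of this theorem. The gain in
dimension comes from the area of a planar strip, so neither decoupling nor Bourgain's
projection theorem is needed. The closing lemma is proved directly. The outside inputs
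are arithmeticity, non-divergence, decay of matrix coefficients and the Remez inequality.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{part}{-1}

\part{Introduction}
\section{Introduction}

By Ratner's solution of Raghunathan's conjecture \cite{Rat91}, each orbit of a unipotent
flow on a homogeneous space of finite volume equidistributes in a periodic orbit of a
subgroup. Rigidity of this kind underlies Margulis' proof of the Oppenheim conjecture
\cite{Mar89} and the counting theorem of Eskin, Margulis and Mozes \cite{EMM98}. These
arguments do not provide a rate.

For semisimple groups of absolute rank two, polynomial rates were obtained by
Lindenstrauss, Mohammadi, Wang and Yang \cite{LM23,LMW22,Yan25,LMWY25}. Lin
\cite{Lin25a} then treated the two pairs of groups that govern indefinite quadratic forms
in four variables. The purpose of this paper is to give a short proof of Lin's theorem.
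We first set up its statement.

Let $G=\SL_4(\R)$, let $Q$ be one of the forms
\[
Q_1=x_2x_3-x_1x_4,\qquad Q_2=x_2^2+x_3^2-2x_1x_4,
\]
and let $H=\SO(Q)^\circ$. Put $a_t=\mathrm{diag}(e^t,1,1,e^{-t})\in H$. The subgroup of
$H$ expanded by $a_t$ is $U=\{u_v:v\in\R^2\}$, where in the two cases
\[
u_{(r,s)}=\begin{pmatrix}1&r&s&rs\\&1&&s\\&&1&r\\&&&1\end{pmatrix},\qquad
u_{(r,s)}=\begin{pmatrix}1&r&s&\frac{r^2+s^2}{2}\\&1&&r\\&&1&s\\&&&1\end{pmatrix}.
\]
Let $\Gamma$ be any lattice in $G$, and let $m_X$ be the invariant probability measure on
$X=G/\Gamma$. Fix a right invariant Riemannian metric on $G$. It defines the distance
$d_X$ and the volume of $H$-orbits. An orbit is \emph{periodic} if its volume is finite.
With $\|\cdot\|$ the Euclidean norm on matrices, put
\[
\hgt(x)=\min\{\|g\|:x=g\Gamma\}\ge2,\qquad \cS(\phi)=\|\phi\|_\infty+\Lip(\phi).
\]

\begin{theorem}[Lin {\cite[Theorem 1.1]{Lin25a}}]\label{thm:main}
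There are constants $A_1>A_2\ge1$, $A_3\geq1$ and $\kappa>0$, depending only on $X$, with
the following property. If $x_0\in X$, $R\ge\hgt(x_0)^{A_3}$ and $T\ge R^{A_1}$, then one
or both of the following statements hold.
\begin{enumerate}
\item Every $\phi\in C_c^\infty(X)$ satisfies
\[
\Bigl|\int_{[0,1]^2}\phi(a_{\log T}u_vx_0)\,dv-\int_X\phi\,dm_X\Bigr|
\le\cS(\phi)R^{-\kappa}.
\]
\item Some $x\in X$ with $d_X(x_0,x)\le T^{-1/A_2}$ has a periodic $H$-orbit of volume at
most $R$.
\end{enumerate}
\end{theorem}

\begin{remark}
The Sobolev norm in \cite{Lin25a} dominates $\cS$. By reduction theory $\hgt(x_0)$ is
polynomially bounded in the reciprocal of the injectivity radius $\inj(x_0)$, so the
condition on $R$ is the one in \cite{Lin25a}. The proof gives $A_2=8$.
\end{remark}

We know of two earlier proofs, the original one and Lin's generalization \cite{Lin25b}.
Both follow the plan of \cite{LMW22,LMWY25}, as we do:
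\begin{enumerate}
\item a closing lemma gives a small dimension transverse to $H$;
\item further expansion raises this dimension almost to its maximum, $9$;
\item the spectral gap of $X$ turns large dimension into equidistribution.
\end{enumerate}
In both proofs, phase (1) rests on the closing lemma for general unipotent flows
\cite{LMMSW24} and an effective {\L}ojasiewicz inequality. For phase (2), \cite{Lin25a}
uses the restricted projection theorem of Gan, Guo and Wang \cite{GGW24}, which depends on
decoupling. In \cite{Lin25b} this is replaced by Bourgain's discretized projection theorem
\cite{Bou10,He20}, and bounds for Brascamp--Lieb constants are also used. The related
works \cite{BH25,LMY26} likewise take their gain from theorems of Bourgain's type. We need
none of these results, nor the sheeted sets and admissible measures of
\cite{LMW22,LMWY25}. They are replaced as follows.

\emph{The gain in dimension.} This is the main point. On a small piece of $U$, the action
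on the fastest transverse coordinate is, to first order, a linear shear of the next two
coordinates into it, and every such shear occurs. So the strip estimate behind the
theorem of Marstrand and Kaufman \cite{Mars54,Kau68} applies. It already gives a strict
gain at every dimension between $0$ and $9$ (Section~\ref{sec:gain}). Linearizing on small
pieces and combining scales is familiar from \cite{KS19,Shm23}, and the use of a
commutator recalls the high entropy method \cite{EK03}.

\emph{The absence of loss.} As in the earlier proofs, the other coordinates are handled by
a subcritical estimate and by the submodularity argument of B\'enard and He \cite{BH24}.
Subcritical estimates are proved in \cite{Lin25a,Lin25b,BH25}, and the idea of passing to
sums and intersections of generic translates is taken from \cite{Lin25a}; see also
\cite{He20}. We treat all iterated sums and intersections together and apply a maximum
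principle, so that none of them has to be computed. All inequalities are stated for the
mass of a convex body around one random point, which removes the need to regularize.

\emph{The closing lemma.} A Liouville argument, as in \cite{EMV09,LM23}, turns near
returns into exact ones. For quadratic forms this is linear algebra. We then exclude
proper subgroups of $H$ by following the returns both forwards and backwards in time.

\emph{The bootstrap.} We pass from the linear estimate to $X$ by choosing a chart at
random, and we iterate with one explicit concave profile. The initial bound is needed
only at very fine scales.

Phase (3) is Venkatesh's argument \cite{Ven10}, as in \cite{LMWY25}.
Parts~\ref{part:closing} and~\ref{part:linear} do not depend on each other.
Part~\ref{part:proof} uses only the theorem stated at the start of each.

\section{Notations and preliminaries}

\subsection{Constants}
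Unless we say otherwise, constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only
on $H$ and $X$. Each $\star$ is a positive constant with the same dependence, and its value
may change at each occurrence. We write $|E|$ for Lebesgue measure.

\subsection{Lie groups and Lie algebras}
We write $g.w=\Ad(g)w$ for $w\in\fg$. Let $V$ be the space of quadratic forms on $\R^4$,
with the action $g.q=q\circ g^{-1}$. We have $\fg=\fh\oplus\fr$, where $\fr$ consists of
the traceless matrices that are self-adjoint for $Q$. The $H$-module $\fr$ is irreducible
of dimension $9$, and $V\cong\R Q\oplus\fr$. Let $B_r\subset\fr$ and
$B_r^{\fh}\subset\fh$ be the closed balls of radius $r$ about $0$.

Let $\fr_j$ be the subspace of $\fr$ on which $a_t$ acts by $e^{jt}$. Its dimension $d_j$
is given by
\[
(d_{-2},d_{-1},d_0,d_1,d_2)=(1,2,3,2,1).
\]
The weight one subspace of $\fg$ is $\fu\oplus\fr_1$, where $\fu$ is the Lie algebra of
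$U$. It is spanned by the elementary matrices $E_{12},E_{13},E_{24},E_{34}$, and the
bracket is a symplectic form on it with values in $\R E_{14}=\fr_2$. Being abelian, $\fu$
is Lagrangian. Therefore
\begin{equation}\label{eq:pairing}
\text{the pairing }[\cdot,\cdot]:\fu\times\fr_1\to\fr_2\text{ is non-degenerate.}
\end{equation}

The group $H$ is stable under transposition. Let $u_v^-$ be the transpose of $u_v$, and
put $U^+=U$ and $U^-=\{u_v^-\}$. Then $a_tu_va_{-t}=u_{e^tv}$ and
$a_{-t}u^-_va_t=u^-_{e^tv}$. Let $P^\pm$ be the product of $U^\pm$ with the centralizer of
$\{a_t\}$ in $H$. The sets $P^-U^+$ and $P^+U^-$ are open in $H$. For $t\ge0$ and
$p\in P^\mp$ we have $\|a_{\pm t}pa_{\mp t}-I\|\le\|p-I\|$. The group $\{a_t\}$ has a
nontrivial component in every simple factor of $H$.

\subsection{Local coordinates}
Fix a small $r_0>0$ and put $\sB=\exp(B^{\fh}_{r_0})$. By the inverse function theorem we
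may assume the following.
\begin{itemize}
\item[(C1)] The map $(h,w)\mapsto h\exp(w)$ is a diffeomorphism from a neighborhood of
$\sB^2\times B_{r_0}$ onto an open subset of $G$. Each element of $\sB^2$ equals $pu_v^-$
with $p\in P^+$ bounded and $v\in[-1,1]^2$.
\item[(C2)] A vector $w\in B_{r_0}$ is determined by the line through $\exp(w).Q$. Every
$q\in V$ close to $Q$ is proportional to $\exp(w).Q$ for some $w\in\fr$ with
$\|w\|\ll\|q-Q\|$. (The matrix of $\exp(w).Q$ is that of $Q$ times $\exp(-2w)$.)
\item[(C3)] For $h\in\sB$ and $v\in[0,1]^2$ we have $u_vh=pu_{v'}$ with $p\in P^-$ and
$v'\in[-2,2]^2$. Here $\|p-I\|\ll\|h-I\|$. The map $v\mapsto v'$ is injective, has
Jacobian at least $\frac12$, and is $O(\|h-I\|)$-close to the identity in the $C^1$ norm.
\end{itemize}

\subsection{Averages}
Let $\omega_t$ be the law of $a_tu_v$ for $v$ uniform in $[0,1]^2$. Put
$\cA_t\phi(x)=\int\phi(hx)\,d\omega_t(h)$ and $\mu_t=\omega_t*\delta_{x_0}$. The identity
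$a_{t'}u_{v'}a_tu_v=a_{t+t'}u_{v+e^{-t}v'}$ gives
\begin{equation}\label{eq:semigroup}
\|\omega_{t'}*\mu_t-\mu_{t+t'}\|_{\mathrm{TV}}\ll e^{-t}\qquad(t,t'\ge0).
\end{equation}

\subsection{Standard inputs}
We use four results from the literature.
\begin{itemize}
\item[(I1)] \emph{Arithmeticity} \cite[Chapter IX]{Mar91}. There is a semisimple
$\Q$-group $\mathbf G$, isomorphic over $\R$ to $\SL_4\times\mathbf K$ with
$K=\mathbf K(\R)$ compact, such that $\Gamma$ is commensurable with the projection of
$\mathbf G(\Z)$ to $G$.
\item[(I2)] \emph{Non-divergence.} There are $c,C>0$ such that
\[
\int_{[0,1]^2}\hgt(a_tu_vx)^c\,dv\le C+Ce^{-ct}\hgt(x)^C\qquad(x\in X,\ t\ge0).
\]
This is \cite[Corollary 17]{SS24}. The height function used there is polynomially
comparable to $\hgt$, by its log-continuity, \cite[Proposition 26]{SS24} and the bound
$\hgt\ll\inj^{-\star}$ of reduction theory (see \cite[\S2]{LMMS24}). For compact $X$ there
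is nothing to prove.
\item[(I3)] \emph{Decay of matrix coefficients} \cite[\S2.4 and Appendix]{KM96}. There is
$\kappa_0\in(0,1]$ such that every real bounded Lipschitz function $\phi$ of mean zero
satisfies
\[
\Bigl|\int_X\phi(gx)\phi(x)\,dm_X(x)\Bigr|\ll\|g\|^{-\kappa_0}\cS(\phi)^2\qquad(g\in G).
\]
(The Lipschitz case follows from the smooth case by mollification.)
\item[(I4)] \emph{The Remez inequality} \cite[Lemma 3.4]{KT07}. If $P\ne0$ is a polynomial
of degree at most $k$ and $J\subset\R^n$ is a cube, then
\[
|\{x\in J:|P(x)|\le\epsilon\sup\nolimits_J|P|\}|\ll_{n,k}\epsilon^{1/(nk)}|J|.
\]
\end{itemize}
Theorem~\ref{thm:main} for a subgroup of finite index implies it for $\Gamma$. Indeed,
$x_0$ has a lift of the same height, $\phi$ can be pulled back, and the covering map
increases neither distances nor volumes of orbits. So we assume from now on that $\Gamma$
is the projection of a torsion-free subgroup of finite index in $\mathbf G(\Z)$. Each
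$\gamma\in\Gamma$ then has a unique lift $\hat\gamma=(\gamma,k_\gamma)\in G\times K$ to
this subgroup.

\subsection{Tubes and spread measures}
The \emph{tube} of width $r\le r_0$ is $\sT_r=\sB\exp(B_r)$. Its Haar measure is
$\asymp r^9$. For the rest of this subsection $r$ is less than a suitable constant.

We write $\sT_r^+$ for any set $\Omega\exp(B_{Cr})$, where the compact set
$\Omega\subset H$ and the number $C$ are treated as implied constants. By (C1) and the
$H$-invariance of $\fr$, an $O(r)$-neighborhood of $I$ in $G$ lies in a set $\sT_r^+$, and
so do products and inverses of such sets. Moreover, $\sT_r^+$ is covered by $O(1)$ left
translates of $\sT_r$, and by $O(1)$ right translates. To see this, pack it with disjoint
translates of a tube shrunk by a constant factor, and compare volumes.

For compact $Z\subset X$ put
\[
\cN_r(Z)=r^{-9}m_X(\sT_rZ).
\]
The invariance of $m_X$ gives
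\begin{equation}\label{eq:doubling}
m_X(\sT_r^+Z)\ll r^9\cN_r(Z).
\end{equation}
As $\Gamma$ has $\ll M^\star$ elements of norm at most $M$,
\begin{equation}\label{eq:mult}
\text{a fixed compact subset of $G$ contains $\ll\|g\|^\star$ elements of
$g\Gamma g^{-1}$.}
\end{equation}

\begin{lemma}\label{lem:cover}
If $\hgt\le M$ on the compact set $Z$, then $Z$ is covered by $\ll M^\star\cN_r(Z)$ sets
of the form $\sT_ry$. In particular, $\cN_r(Z)\gg M^{-\star}$ if $Z$ is not empty.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, $m_X(\sT_ry)\gg M^{-\star}r^9$ for $y\in Z$. So a maximal disjoint
family of sets $\sT_ry_i$ with $y_i\in Z$ has $\ll M^\star\cN_r(Z)$ members. The sets
$\sT_r^{-1}\sT_ry_i$ cover $Z$, and each is covered by $O(1)$ sets $\sT_ry$.
\end{proof}

\begin{definition}
A probability measure $\mu$ on $X$ is \emph{$(r,\theta,\eta)$-spread} if
\[
\mu(Z)\le\theta\,\cN_r(Z)+\eta\qquad\text{for all compact }Z\subset X.
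\]
\end{definition}
Informally, once mass $\eta$ is discarded, every tube of width $r$ has mass at most
$\theta$. Transverse dimension $\alpha$ corresponds to $\theta=r^\alpha$.

\part{Closing lemma and initial dimension}\label{part:closing}

In this part we prove the following theorem.

\begin{theorem}\label{thm:initial}
There are constants $D\ge3$ and $c_0\in(0,1)$ such that the following holds for all large
$t$ and all $\tau\ge Dt$. Suppose that $\hgt(x_0)\le e^t$, and that
$d_X(x_0,x)>e^{-\tau/4}$ whenever $\vol(Hx)\le e^{Dt}$. Then
\begin{enumerate}
\item $\mu_\tau$ is $(r,M,O(M^{-\star}))$-spread for all small $r$ and all $M\ge1$;
\item $\mu_\tau$ is $(r,e^{-c_0t},e^{-c_0t})$-spread for all $r\le e^{-Dt}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:rational} introduces a set $Y_N$ of periodic orbits of small volume.
Section~\ref{sec:closing} shows that a translate can concentrate in a tube only if it
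starts near $Y_N$. Section~\ref{sec:avoid} shows that few points of a long translate are
near $Y_N$.

\section{Preparation I: Expansion and rational orbits}\label{sec:rational}

The first lemma is a form of \cite[Lemma 5.1]{Sha96}. Its constants depend on the
representation. We apply it only to $\fg$ and to the space $W$ defined below.

\begin{lemma}\label{lem:expand}
In a finite dimensional representation of $G$, let $\xi$ belong to the sum of the
nontrivial irreducible $H$-submodules. For $t\ge0$ and a nonempty measurable set
$E\subset[-2,2]^2$,
\[
\sup_{v\in E}\|a_tu_v.\xi\|\gg|E|^\star e^t\|\xi\|,\qquad
\sup_{v\in E}\|a_{-t}u^-_v.\xi\|\gg|E|^\star e^t\|\xi\|.
\]
\end{lemma}

\begin{proof}
The weights of $a_t$ are integers. Let $\pi^+$ be the projection to the positive weight
spaces. Suppose that $\pi^+(u_v.\xi)=0$ for all $v$. Then $\ker\pi^+$ contains
$P^-U.\xi$, and by analyticity it contains the span of $H.\xi$. On this span $a_t$ has
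determinant one and no positive weight, so it acts trivially. Hence $H$ acts trivially on
it, and $\xi=0$. By compactness, the polynomial map $v\mapsto\pi^+(u_v.\xi)$ therefore has
supremum $\gg\|\xi\|$ on $[-2,2]^2$. Now (I4) gives the first bound. The second is
symmetric.
\end{proof}

Let $K$ act trivially on $V$. This irreducible representation of $G\times K$ occurs in the
coordinate ring $\Q[\mathbf G]\otimes\R$. It is therefore a direct summand of a finite
dimensional real representation $W$ that is defined over $\Q$. Fix an equivariant
projection $z\mapsto z_V$ from $W$ to $V$, a $K$-invariant norm on $W$, and a lattice
$W_\Z$ preserved by every $\hat\gamma$. For $N\ge1$ put
\[
Y_N=\{g\Gamma:\text{there is $z\in W_\Z$ with $z_V\ne0$, $\|g.z\|\le N$ and $g.z$ fixed
by $H$}\}.
\]
The condition does not depend on the representative $g$, since
$g\gamma.(\hat\gamma^{-1}.z)=k_\gamma^{-1}g.z$. The set $Y_N$ is $H$-invariant.

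\begin{lemma}\label{lem:sheets}
For every $x\in X$ there are $\ll(N\hgt(x))^\star$ vectors $w\in B_{r_0}$ with
$\exp(w)x\in Y_N$. Every $H$-orbit in $Y_N$ is periodic and has volume $\ll N^\star$.
\end{lemma}

\begin{proof}
Write $x=g\Gamma$ with $\|g\|=\hgt(x)$. To each such $w$ there corresponds $z\in W_\Z$
with $\|z\|\ll N\hgt(x)^\star$ such that $g.z_V$ is a nonzero multiple of $\exp(-w).Q$. By
(C2), $z$ determines $w$. This proves the first assertion.

For the second we argue as in \cite[Proposition 17.1]{EMV09}. By (I2) there is a fixed
compact set $Z\subset X$ with $\liminf_{t\to\infty}\cA_t1_Z\ge\frac12$ everywhere. Cover
$Z$ by $O(1)$ sets $\sT_{r_0}y$. By the first assertion, $Z\cap Y_N$ lies in $\ll N^\star$
plaques $\sB\exp(w)y$. The volume on an orbit $Hx\subset Y_N$ is $H$-invariant, so Fatou's
lemma gives
\[
\tfrac12\vol(Hx)\le\liminf_{t\to\infty}\int_{Hx}\cA_t1_Z\,d\vol=\vol(Hx\cap Z)\ll N^\star.
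\qedhere
\]
\end{proof}

\section{A closing lemma}\label{sec:closing}

\begin{proposition}\label{pro:closing}
There are $c_1\in(0,1)$ and $C_1\ge1$ such that the following holds for all large $t$ and
all $r\le e^{-2C_1t}$. Let $N=e^{C_1t}$. If $\hgt(x)\le e^{c_1t}$ and
$\omega_t*\delta_x(\sT_ry)\ge e^{-c_1t}$ for some $y\in X$, then $x\in\exp(B_{Nr})Y_N$.
\end{proposition}

\begin{proof}
The exponents $\star$ below do not depend on $c_1$ or $C_1$. We take $C_1$ larger than all
of them, so that every quantity $re^{\star t}$ is small.

Let $E=\{v\in[0,1]^2:a_tu_vx\in\sT_ry\}$, so that $|E|\ge e^{-c_1t}$. Write $x=g_0\Gamma$
and $y=g_1\Gamma$ with $\|g_0\|\le e^{c_1t}$ and $\|g_1\|\le e^{\star t}$. For $v\in E$
choose $\gamma_v\in\Gamma$ with
\[
a_tu_vg_0\gamma_v\in\sT_rg_1.
\]
Then $\|\gamma_v\|\le e^{\star t}$. Consider the subspace
\[
F=\{z\in W:\hat\gamma_v^{-1}.z\text{ is the same for all }v\in E\}.
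\]
In a basis of $W_\Z$, it is the kernel of an integer matrix $\mathsf M$ obtained by
stacking at most $\dim W$ of the matrices $\hat\gamma_v^{-1}-\hat\gamma_{v'}^{-1}$. We
have $\|\mathsf M\|\le e^{\star t}$. By Cramer's rule, $F$ is spanned by vectors of $W_\Z$
of norm at most $e^{\star t}$. The product of the nonzero eigenvalues of
$\mathsf M^{\top}\mathsf M$ is a positive integer, so
\begin{equation}\label{eq:liouville}
\dist(z,F)\le e^{\star t}\|\mathsf Mz\|\qquad(z\in W).
\end{equation}

\emph{Step 1: making the returns exact.} Let $q=g_0^{-1}.Q$. For $v\in E$ we have
$\gamma_v^{-1}.q\in g_1^{-1}\exp(B_r).Q$, so $\|\mathsf Mq\|\le re^{\star t}$. The space
$F$ is stable under $z\mapsto z_V$. By \eqref{eq:liouville}, $q$ is therefore within
$re^{\star t}$ of $F\cap V$. Now (C2) gives $w\in\fr$ with $\|w\|\le re^{\star t}$ such
that $g=\exp(w)g_0$ satisfies $g^{-1}.Q\in F$.

By (C1) we can write $a_tu_vg\gamma_v=b_v\exp(w_v)g_1$ with $b_v\in\sB^2$ and
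$w_v\in B_{r_0}$. The form $\gamma_v^{-1}g^{-1}.Q=g_1^{-1}\exp(-w_v).Q$ does not depend on
$v$. By (C2), neither does $w_v$. So there is $g'\in G$ with
\begin{equation}\label{eq:exact}
a_tu_vg\gamma_v=b_vg'\qquad(v\in E).
\end{equation}

\emph{Step 2: reversing time.} By (C1), write $b_v=p_vu^-_{\bar v}$ with $p_v\in P^+$
bounded and $\bar v\in[-1,1]^2$. Then
\begin{equation}\label{eq:reverse}
g\gamma_vg'^{-1}=u_v^{-1}a_{-t}b_v=b_v'\,a_{-t}u^-_{\bar v},
\end{equation}
where $b_v'=u_v^{-1}a_{-t}p_va_t$ is bounded. Divide $\R^2$ into squares of side $e^{-t}$,
and let $E^-$ be the union of the squares that contain some $\bar v$.

If $\bar v_1$ and $\bar v_2$ lie in one square, then
$g\gamma_{v_1}\gamma_{v_2}^{-1}g^{-1}$ is bounded, by \eqref{eq:reverse}. By
\eqref{eq:mult}, each square thus accounts for $\ll e^{\star c_1t}$ values of $\gamma_v$.
If $\gamma_{v_1}=\gamma_{v_2}$, then $u_{e^t(v_1-v_2)}=b_{v_1}b_{v_2}^{-1}$ is bounded, by
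\eqref{eq:exact}. So each value of $\gamma_v$ accounts for a subset of $E$ of diameter
$\ll e^{-t}$. It follows that $|E|\ll e^{\star c_1t}|E^-|$, and hence
$|E^-|\gg e^{-\star c_1t}$.

\emph{Step 3: $H$ fixes $g.F$ pointwise.} Let $z\in F$, and let $z'$ be the common value
of $\hat\gamma_v^{-1}.z$. Let $\xi$ and $\xi'$ be the components of $g.z$ and $g'.z'$ in
the sum of the nontrivial irreducible $H$-submodules of $W$. Taking this component commutes
with $H\times K$, so \eqref{eq:exact} gives
\[
a_tu_v.\xi=k_{\gamma_v}b_v.\xi'\qquad(v\in E).
\]
Thus $\|a_tu_v.\xi\|\ll\|\xi'\|$ for $v\in E$. By \eqref{eq:reverse}, the same identity
gives $\|a_{-t}u^-_{\bar v}.\xi'\|\ll\|\xi\|$. This bound persists when $\bar v$ moves by
$O(e^{-t})$, so it holds on all of $E^-$. Lemma~\ref{lem:expand} yields
\[
\|\xi'\|\gg e^{(1-\star c_1)t}\|\xi\|\qquad\text{and}\qquad
\|\xi\|\gg e^{(1-\star c_1)t}\|\xi'\|.
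\]
If $c_1$ is small and $t$ is large, this forces $\xi=0$.

Finally, $F$ contains the nonzero vector $g^{-1}.Q\in V$. So one of the integral vectors
$z$ spanning $F$ has $z_V\ne0$. It satisfies $\|g.z\|\le e^{\star t}\le N$. By Step 3,
$\exp(w)x=g\Gamma\in Y_N$.
\end{proof}

\section{Avoidance and the proof of Theorem~\ref{thm:initial}}\label{sec:avoid}

The next lemma is an avoidance principle in the spirit of \cite{LMMS24,SS24}. For the set
$Y_N$ a union bound suffices.

\begin{lemma}\label{lem:avoid}
If $t\geq0$ and $\exp(B_{e^{-t/2}})x_0$ does not meet $Y_N$, then for all $\eta>0$
\[
\mu_t(\exp(B_\eta)Y_N)\ll(N\hgt(x_0))^\star\eta^\star.
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Let $v$ be uniform in $[0,1)^2$. For integers
$0\le j\le t/\log2$, let $v_j\in[0,1)^2$ be the fractional part of $2^jv$, and put
\[
t_j=t-j\log2,\qquad h_j=a_{t_j}u_{v_j},\qquad x_j=a_{j\log2}u_{v-2^{-j}v_j}x_0.
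\]
Then $a_tu_vx_0=h_jx_j$, and $v_j$ is uniform and independent of $x_j$. The elements
$h_{j+1}^{-1}h_j$ are bounded, and so is the last $h_j$.

Suppose that $\exp(w)a_tu_vx_0\in Y_N$ with $w\in B_\eta$. Put $w_j=h_j^{-1}.w$, so that
$\exp(w_j)x_j\in Y_N$. Let $j$ be the least index with $\|w_j\|\le r_0$. If $j\ge1$, then
$\|w_j\|\gg1$. If $j=0$, then $\|w_j\|>e^{-t/2}$ by hypothesis. In both cases the following
event $\mathcal E_j$ occurs: there is $w'\in B_{r_0}$ with
\[
\exp(w')x_j\in Y_N,\qquad\|w'\|\gg e^{-t_j/2},\qquad\|a_{t_j}u_{v_j}.w'\|\le\eta.
\]
Given $x_j$, Lemma~\ref{lem:sheets} bounds the number of candidates $w'$, and
Lemma~\ref{lem:expand} bounds the probability for each. Hence
\[
\Prob(\mathcal E_j\mid x_j)\ll(N\hgt(x_j))^\star(\eta e^{-t_j/2})^\star.
\]
The left side is at most $1$, so we may raise the right side to a small power and assume
that the exponent of $\hgt(x_j)$ is at most the $c$ of (I2). Since
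$\hgt(x_j)\ll\hgt(a_{j\log2}u_vx_0)$, (I2) gives
$\Prob(\mathcal E_j)\ll(N\hgt(x_0))^\star(\eta e^{-t_j/2})^\star$. Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
We take $D\ge3C_1$ large. By (I2),
\begin{equation}\label{eq:cusp}
\mu_{\tau'}\{\hgt>L\}\ll L^{-\star}\qquad(\tau'\ge\tau-t,\ L>0).
\end{equation}
If $Z$ meets $\{\hgt\le L\}$, then $\cN_r(Z)\gg L^{-\star}$ by Lemma~\ref{lem:cover}. For
a suitable $L\asymp M^\star$ this gives $M\cN_r(Z)\ge1$. Otherwise \eqref{eq:cusp} bounds
$\mu_\tau(Z)$. This proves (1).

For (2), let $N=e^{C_1t}$ and $\eta=Ne^{-Dt}$. By Lemma~\ref{lem:sheets}, the orbits in
$Y_N$ have volume at most $e^{Dt}$. Since $e^{-(\tau-t)/2}\le e^{-\tau/3}$,
Lemma~\ref{lem:avoid} applies at time $\tau-t$. For large $D$ it gives
$\mu_{\tau-t}(\exp(B_\eta)Y_N)\ll e^{-t}$. So outside a set of $\mu_{\tau-t}$-measure
$\ll e^{-\star t}$ we have $\hgt(x)\le e^{c_1t}$ and $x\notin\exp(B_\eta)Y_N$. For such
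$x$, Proposition~\ref{pro:closing} shows that $\omega_t*\delta_x$ gives mass at most
$e^{-c_1t}$ to every set $\sT_ry$ with $r\le e^{-Dt}$. Apply Lemma~\ref{lem:cover} to
$Z\cap\{\hgt\le L\}$, and use \eqref{eq:semigroup} and \eqref{eq:cusp}. We get
\[
\mu_\tau(Z)\ll L^\star e^{-c_1t}\cN_r(Z)+L^{-\star}+e^{-\star t}.
\]
Take $L$ to be a small power of $e^t$.
\end{proof}

\part{Dimension improvement in the transverse complement}\label{part:linear}

From now on $\ell$ is a large integer and $\rho=e^{-\ell}$. For $\alpha\in[0,9]$ put
\[
\varphi(\alpha)=\tfrac19\min\{2\alpha,\,9-\alpha\}.
\]
This part proves the following estimate. It makes no assumption on the measure.

\begin{theorem}\label{thm:linear}
For every $\epsilon>0$ there is $c>0$ with the following property. Let $\ell\ge1/c$,
$\delta>0$ and $\alpha\in[0,9]$, and let $\nu$ be a probability measure on $\fr$. Choose
$w$ with law $\nu$ and, independently, $v$ uniformly in $[-2,2]^2$. Then with probability
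at least $1-\rho^c$,
\[
\nu\bigl(w+(a_{2\ell}u_v)^{-1}.B_\delta\bigr)\le
\rho^{\varphi(\alpha)-\epsilon}\max_s\rho^{-\alpha s}\nu(w+B_{\delta\rho^s}),
\]
where $s$ runs over $\ell^{-1}\Z\cap[-4,4]$.
\end{theorem}

By rescaling we assume $\delta=1$. Section~\ref{sec:info} proves two general inequalities.
Section~\ref{sec:subcritical} shows that nothing is lost, and Section~\ref{sec:gain}
produces the gain.

\section{Preparation II: A submodularity inequality}\label{sec:info}

A \emph{body} is a compact, convex, symmetric neighborhood of $0$ in $\fr$. For a body $B$
and $s\in\R$, define the almost surely finite random variables
\[
I(B)=\log_\rho\nu(w+B),\qquad f(s)=I(B_{\rho^s}).
\]
Note that $I$ decreases as $B$ grows.

For random variables $F$ and $F'$ we write $F\gtrsim F'$ if for every $\epsilon>0$ there
is $c>0$ such that
\[
\Prob(F<F'-\epsilon)\le\rho^c\qquad\text{for all }\ell\ge1/c.
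\]
Here $c$ must not depend on $\nu$, nor on the bodies and scales involved. Such relations
can be added and chained. By uniformity, they can be applied to random bodies that are
independent of $w$, and $O(\ell)$ instances of one relation hold simultaneously. By
Markov's inequality, $\Ex\rho^{F-F'}\ll1$ implies $F\gtrsim F'$.

Part (2) of the next lemma is a pointwise analogue of \cite[Lemma 2.6]{BH24} and of the
submodularity of Shannon entropy.

\begin{lemma}\label{lem:info}
For all bodies $B,B'$ and all $\Lambda\ge1$,
\begin{enumerate}
\item $I(\Lambda B)\gtrsim I(B)-9\ell^{-1}\log\Lambda$;
\item $I(B)+I(B')\gtrsim I(B\cap B')+I(B+B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A-A\subset B$, then $A\subset w+B$ for all $w\in A$, and so
\begin{equation}\label{eq:basic}
\int_A\frac{d\nu(w)}{\nu(w+B)}\le1.
\end{equation}
The body $\Lambda B$ is covered by at most $(5\Lambda)^9$ translates of $\frac12B$. Hence
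\[
\Ex\frac{\nu(w+\Lambda B)}{\nu(w+B)}
=\int\int_{w'+\Lambda B}\frac{d\nu(w)}{\nu(w+B)}\,d\nu(w')\le(5\Lambda)^9,
\]
which proves (1).

For (2), let $C=B\cap B'$ and $S=B+B'$. For $w_1,w_2\in\fr$ let
$A=(w_1+B)\cap(w_2+B')$. This set is empty unless $w_2\in w_1+S$. Also $A-A\subset2C$, and
$w+2S\supset w_1+S$ for $w\in A$. By Fubini's theorem and \eqref{eq:basic},
\begin{align*}
\Ex\frac{\nu(w+B)\,\nu(w+B')}{\nu(w+2C)\,\nu(w+2S)}
&=\iint\int_A\frac{d\nu(w)}{\nu(w+2C)\,\nu(w+2S)}\,d\nu(w_2)\,d\nu(w_1)\\
&\le\int\int_{w_1+S}\frac{d\nu(w_2)}{\nu(w_1+S)}\,d\nu(w_1)=1.
\end{align*}
Part (1) removes the factors $2$.
\end{proof}

In particular, two bodies that agree up to bounded dilations can be interchanged in any
relation $\gtrsim$.

\section{Subcritical estimates}\label{sec:subcritical}

In this section $v,v_1,v_2,\dots$ are uniform in $[-3,3]^2$, and are independent of each
other and of $w$. Given $-4\le s\le s'\le4$ and a subspace $L\subset\fr$, put
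\[
\Sigma(L)=(L\cap B_{\rho^s})+B_{\rho^{s'}},\qquad
\Delta(L)=I(\Sigma(L))-\tfrac{\dim L}{9}f(s)-\bigl(1-\tfrac{\dim L}{9}\bigr)f(s').
\]

\begin{lemma}\label{lem:subspace}
If $E\subset\fr$ is a $P^-$-invariant subspace, then $\Delta(u_v^{-1}.E)\gtrsim0$.
\end{lemma}

\begin{proof}
A \emph{word} is a random subspace formed from $u_{v_1}^{-1}.E,\dots,u_{v_m}^{-1}.E$ by a
fixed finite sequence of sums and intersections. We show that $\Delta(L)\gtrsim0$ for every
word $L$. In this proof, constants may depend on the word.

The same operations can be carried out over the field of rational functions in the
coordinates of the $v_i$. So off a proper algebraic subset, $\dim L$ is constant and the
orthogonal projection $\Pi$ onto $L^\perp$ is a rational function of the $v_i$. Let $L'$ be
the same word in new variables, with projection $\Pi'$. Then $L\cap L'$ and $L+L'$ are
words. We need two facts.

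\smallskip
\emph{(a) If $0<\dim L<9$, then $\dim(L\cap L')<\dim L$.} Otherwise $L=L'$ almost surely,
so $L$ is almost surely a fixed subspace $L_0$. Let $L(h_1,\dots,h_m)$ be the same word in
the subspaces $h_i^{-1}.E$. Since $P^-$ preserves $E$, it equals $L_0$ for almost every
$(h_i)$ near the identity of $H^m$. But
$L(h_1h,\dots,h_mh)=h^{-1}.L(h_1,\dots,h_m)$. So $L_0$ is preserved by all $h$ near the
identity, which contradicts the irreducibility of $\fr$.

\smallskip
\emph{(b) We have $\Delta(L)+\Delta(L')\gtrsim\Delta(L\cap L')+\Delta(L+L')$.} We may
assume $\dim L<9$. The operator $\Pi+\Pi'$ has kernel $L\cap L'$ and eigenvalues in
$[0,2]$. Let $\lambda$ be its least nonzero eigenvalue. Then
\[
\lambda\dist(\xi,L\cap L')^2\le\dist(\xi,L)^2+\dist(\xi,L')^2\qquad(\xi\in\fr).
\]
This gives the first of the inclusions
\[
\Sigma(L)\cap\Sigma(L')\subset3\lambda^{-1/2}\,\Sigma(L\cap L'),\qquad
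\Sigma(L)+\Sigma(L')\subset2\,\Sigma(L+L'),
\]
and the second is clear. Up to sign, the product of the nonzero eigenvalues is a
coefficient of the characteristic polynomial, so it is a nonzero rational function of the
$v_i$. Applying (I4) to its numerator gives $\ell^{-1}\log\lambda\gtrsim0$. Now (b) follows
from Lemma~\ref{lem:info}, since $\dim(L\cap L')+\dim(L+L')=2\dim L$.

\smallskip
Let $e(L)$ be the least number $e\ge0$ with $\Delta(L)\gtrsim-e$, uniformly in $s$ and
$s'$. By Lemma~\ref{lem:info}(1), $I(\Sigma(L))\gtrsim f(s)\gtrsim f(s')-72$. Hence
$e(L)\le72$. Also $e(L)=0$ if $\dim L\in\{0,9\}$.

Given $w$, the variables $\Delta(L)$ and $\Delta(L')$ are independent and identically
distributed. By the Cauchy--Schwarz inequality,
\[
\Prob(\Delta(L)<-x)^2\le\Prob(\Delta(L)+\Delta(L')<-2x)\qquad(x\in\R).
\]
Together with (b), this gives
\begin{equation}\label{eq:subharmonic}
2e(L)\le e(L\cap L')+e(L+L').
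\end{equation}
Let $e_k$ be the supremum of $e(L)$ over the words of dimension $k$, or $0$ if there are
none. Suppose that $\max_ke_k>0$, and let $k$ be the least index at which the maximum is
attained. Then $0<k<9$. By (a) and \eqref{eq:subharmonic},
$2e_k\le\max_{j<k}e_j+e_k<2e_k$, which is absurd.
\end{proof}

For $\sigma=(\sigma_{-2},\dots,\sigma_2)\in[-4,4]^5$ put
\[
B(\sigma)=\{\xi\in\fr:\|\xi_j\|\le\rho^{\sigma_j}\text{ for all }j\},\qquad
J_v(\sigma)=I(u_v^{-1}.B(\sigma)),
\]
where $\xi_j$ is the component of $\xi$ in $\fr_j$. For $m\in[-4,4]$, let $\sigma\vee m$
and $\sigma\wedge m$ be the coordinatewise maximum and minimum. Lemma~\ref{lem:info},
applied to $u_v^{-1}.B(\sigma)$ and $u_v^{-1}.B(m,\dots,m)$, gives
\begin{equation}\label{eq:cut}
J_v(\sigma)+f(m)\gtrsim J_v(\sigma\vee m)+J_v(\sigma\wedge m).
\end{equation}
The induction in the next proof is that of \cite[Proposition 2.8]{BH24}.

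\begin{proposition}\label{pro:subcritical}
If $\sigma_{-2}\le\dots\le\sigma_2$, then
$J_v(\sigma)\gtrsim\frac19\sum_jd_jf(\sigma_j)$.
\end{proposition}

\begin{proof}
Suppose first that $\sigma$ takes at most two values $s\le s'$. Let $E$ be the sum of the
$\fr_j$ with $\sigma_j=s$. It is $P^-$-invariant, and $u_v^{-1}.B(\sigma)$ agrees with
$\Sigma(u_v^{-1}.E)$ up to bounded dilations. So Lemma~\ref{lem:subspace} applies.

Otherwise let $m$ be a value of $\sigma$ other than the least and the greatest. Then
$\sigma\vee m$ and $\sigma\wedge m$ take fewer values than $\sigma$. Use induction,
\eqref{eq:cut} and the identity
$f(\sigma_j\vee m)+f(\sigma_j\wedge m)=f(\sigma_j)+f(m)$.
\end{proof}

Both \eqref{eq:cut} and the proposition remain true for any $v$ that is independent of $w$
and has a bounded density on $[-3,3]^2$.

\section{Gain in the highest weight direction}\label{sec:gain}

Now let $v$ be uniform in $[-2,2]^2$. In this section $\tau$ runs over
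$\ell^{-1}\Z\cap[0,1]$.

\begin{lemma}\label{lem:gain}
We have
\[
J_v(2,2,2,2,4)\gtrsim
\min_\tau\Bigl[1-\tau+\tfrac19\bigl(6f(2)+2f(2+\tau)+f(3+\tau)\bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
Put $B^*=B(2,2,2,2,4)$ and $\sigma^\tau=(2,2,2,2+\tau,3+\tau)$. We claim that for a
suitable constant $C$ and all $\xi\in\fr$,
\begin{equation}\label{eq:strip}
|\{\zeta\in[0,1]^2:u_{\rho\zeta}.\xi\in B^*\}|\ll
\sum_\tau\rho^{1-\tau}\,1_{CB(\sigma^\tau)}(\xi).
\end{equation}
Suppose that $u_{\rho\zeta}.\xi\in B^*$. Then $\|\xi\|\ll\rho^2$. The $\fr_2$-component of
$u_{\rho\zeta}.\xi$ is $\xi_2+\rho[\log u_\zeta,\xi_1]+O(\rho^2\|\xi\|)$, so
\begin{equation}\label{eq:shear}
\|\xi_2+\rho[\log u_\zeta,\xi_1]\|\ll\rho^4.
\end{equation}
Choose $\tau$ with $\max\{\|\xi_1\|,\rho^3\}\asymp\rho^{2+\tau}$. By \eqref{eq:shear},
$\|\xi_2\|\ll\rho^{3+\tau}$, so $\xi\in CB(\sigma^\tau)$. If $\|\xi_1\|\le\rho^3$, we may
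take $\tau=1$, and \eqref{eq:strip} is trivial. Otherwise, by \eqref{eq:pairing}, the
linear map $\zeta\mapsto\rho[\log u_\zeta,\xi_1]$ has norm $\asymp\rho^{3+\tau}$. Then
\eqref{eq:shear} confines $\zeta$ to a strip of width $\ll\rho^{1-\tau}$. This proves
\eqref{eq:strip}.

Let $\zeta$ be uniform in $[0,1]^2$ and independent of $(w,v)$, and put $v_0=v-\rho\zeta$.
The pair $(v_0,\zeta)$ is independent of $w$ and has a bounded density on
$[-3,3]^2\times[0,1]^2$. Apply \eqref{eq:strip} to $\xi=u_{v_0}.(w'-w)$ and integrate with
respect to $d\nu(w')$. Since $u_v=u_{\rho\zeta}u_{v_0}$, we obtain
\[
\Ex\,\frac{\nu(w+u_v^{-1}.B^*)}
{\sum_\tau\rho^{1-\tau}\nu(w+Cu_{v_0}^{-1}.B(\sigma^\tau))}\ll1.
\]
The sum has $\ell+1$ terms, so
$J_v(2,2,2,2,4)\gtrsim\min_\tau[1-\tau+J_{v_0}(\sigma^\tau)]$. Now apply
Proposition~\ref{pro:subcritical} to each $\sigma^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
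Up to bounded dilations, $a_{2\ell}^{-1}.B_1$ is $B(\sigma)$ with $\sigma=(-4,-2,0,2,4)$.
By \eqref{eq:cut},
\[
J_v(\sigma)\gtrsim J_v(-4,-2,0,2,2)+J_v(2,2,2,2,4)-f(2).
\]
Apply Proposition~\ref{pro:subcritical} to the first term and Lemma~\ref{lem:gain} to the
second. The terms in $f(2)$ cancel, which leaves
\[
J_v(\sigma)\gtrsim\min_\tau\Bigl[1-\tau+
\tfrac19\bigl(f(-4)+2f(-2)+3f(0)+2f(2+\tau)+f(3+\tau)\bigr)\Bigr].
\]
Let $\beta$ be the minimum of $f(s)-\alpha s$ over $\ell^{-1}\Z\cap[-4,4]$. Substituting
$f(s)\ge\beta+\alpha s$ gives
\[
J_v(\sigma)\gtrsim\beta+\min_\tau\Bigl[1-\tau+\tfrac\alpha9(3\tau-1)\Bigr]
=\beta+\varphi(\alpha).
\]
This is the assertion of the theorem.
\end{proof}

\part{Proof of the effective equidistribution theorem}\label{part:proof}

Section~\ref{sec:mixing} shows that a transverse dimension close to $9$ implies
equidistribution. Section~\ref{sec:step} carries Theorem~\ref{thm:linear} over to $X$, and
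Section~\ref{sec:bootstrap} iterates the result. We fix $\epsilon_0=\kappa_0/40$, with
$\kappa_0$ as in (I3).

\section{Mixing and equidistribution}\label{sec:mixing}

\begin{lemma}\label{lem:mixing}
Let $\delta$ be small and put $t=\frac14\log(1/\delta)$. If $\mu$ is
$(\delta,\delta^{9-\epsilon_0},\eta)$-spread, then every bounded Lipschitz function $\phi$
satisfies
\[
\Bigl|\int\cA_t\phi\,d\mu-\int\phi\,dm_X\Bigr|\ll\cS(\phi)(\delta^{\epsilon_0}+\eta).
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is real, has mean zero and satisfies $\cS(\phi)\le1$. Put
$\Phi=\cA_t\phi$ and $\beta=\delta^{\epsilon_0}$. By (I3),
\[
\int\Phi^2\,dm_X\ll\int_{[0,1]^2}\int_{[0,1]^2}(1+e^t\|v-v'\|)^{-\kappa_0}\,dv\,dv'
\ll e^{-\kappa_0t}=\beta^{10}.
\]
For $h\in\exp(B^{\fh}_\beta)$, (C3) and a change of variables give
$\Phi(hx)=\Phi(x)+O(\beta)$. For $w\in B_\delta$ we have
$\Phi(\exp(w)x)=\Phi(x)+O(e^{2t}\delta)$, and $e^{2t}\delta\le\beta$. So there is $C\ge1$
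such that $|\Phi(gx)-\Phi(x)|\le C\beta$ for all $g$ in
$\mathsf O=\exp(B^{\fh}_\beta)\exp(B_\delta)$.

Let $Z$ be a compact subset of $\{|\Phi|\ge2C\beta\}$. Then $|\Phi|\ge\beta$ on
$\mathsf OZ$, so $m_X(\mathsf OZ)\ll\beta^8$. Since $\dim H=6$, the tube $\sT_\delta$ is
covered by $\ll\beta^{-6}$ left translates of $\mathsf O$. Hence
$m_X(\sT_\delta Z)\ll\beta^2$, and
\[
\mu(Z)\le\beta^{-1}m_X(\sT_\delta Z)+\eta\ll\beta+\eta.
\]
It follows that $\int|\Phi|\,d\mu\ll\beta+\eta$.
\end{proof}

\section{Dimension improvement in the quotient}\label{sec:step}

\begin{proposition}\label{pro:step}
For every $\epsilon>0$ there is $c>0$ such that the following holds for $\ell\ge1/c$,
$\delta\le\rho^8$, $\alpha\in[0,9]$ and $\theta,\eta>0$. If $\mu$ is
$(\delta\rho^s,\theta\rho^{\alpha s},\eta)$-spread for all $s\in[-4,4]$, then
$\omega_{2\ell}*\mu$ is
$(\delta,\theta\rho^{\varphi(\alpha)-\epsilon},9\ell\eta+\rho^c)$-spread.
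\end{proposition}

\begin{proof}
Let $m_G$ be the Haar measure on $G$ that agrees locally with $m_X$. For $y\in X$ define a
measure on $G$ by
\[
\mu^y(A)=\int\#\{g\in A:gy=x\}\,d\mu(x).
\]
Then $\mu^{gy}(A)=\mu^y(Ag)$. Since $G$ is unimodular, unfolding gives
\begin{equation}\label{eq:unfold}
\int_X\int_G\Psi(y,g)\,d\mu^y(g)\,dm_X(y)=\int_X\int_G\Psi(g^{-1}x,g)\,dm_G(g)\,d\mu(x)
\end{equation}
for measurable $\Psi\ge0$. In particular, $\int\mu^y(A)\,dm_X(y)=m_G(A)$.

\emph{Step 1: masses of tubes.} Let $r=\delta\rho^s$ with $|s|\le4$, and let
$\theta_r=\theta\rho^{\alpha s}$. We claim that
\begin{equation}\label{eq:pointwise}
\mu\{x:\mu^x(\sT_r^+)>\rho^{-\epsilon}\theta_r\}\le\eta+O(\rho^\epsilon).
\end{equation}
Let $Z$ be a compact subset of this set. Every $y\in\sT_rZ$ satisfies
$\mu^y(\sT_r^+\sT_r^{-1})>\rho^{-\epsilon}\theta_r$. Since
$m_G(\sT_r^+\sT_r^{-1})\ll r^9$, Markov's inequality gives
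$\cN_r(Z)\ll\rho^\epsilon/\theta_r$. Now \eqref{eq:pointwise} follows from the hypothesis.

\emph{Step 2: a random chart.} Choose independently $x$ with law $\mu$, $v$ uniformly in
$[0,1]^2$, and $g=h\exp(w)$ uniformly in $\sT_{\rho^4}$ with respect to $m_G$. Put
$y=g^{-1}x$. By \eqref{eq:unfold}, the law of $(y,w)$ is
\begin{equation}\label{eq:law}
\frac{d\nu_y(w)\,dm_X(y)}{m_G(\sT_{\rho^4})},\qquad\text{where}\quad
\nu_y(A)=\mu^y\bigl(\sB\exp(A\cap B_{\rho^4})\bigr).
\end{equation}
For $r\le\rho^4$ we have $\sB\exp(w+B_r)\subset\sT_r^+g$, and so
$\nu_y(w+B_r)\le\mu^x(\sT_r^+)$.

Write $u_vh=pu_{v'}$ as in (C3). Given $(x,g)$, and hence also given $(y,w)$, the variable
$v'$ has a bounded density on $[-2,2]^2$. Put $\sR_{v'}=(a_{2\ell}u_{v'})^{-1}.B_\delta$.
The inequality in Theorem~\ref{thm:linear} is homogeneous in $\nu$, so we may apply it to
each $\nu_y$. We combine it with \eqref{eq:pointwise} at the $8\ell+1$ scales that occur.
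Outside an event of probability at most $9\ell\eta+\rho^c$, we get
\begin{equation}\label{eq:good}
\nu_y(w+\sR_{v'})\le\theta':=\theta\rho^{\varphi(\alpha)-2\epsilon}.
\end{equation}

\emph{Step 3: comparing volumes.} Let $Z\subset X$ be compact. The point
\[
a_{2\ell}u_vx=(a_{2\ell}pa_{-2\ell})\,a_{2\ell}u_{v'}\exp(w)y
\]
has law $\omega_{2\ell}*\mu$, and the first factor is bounded. If this point lies in $Z$,
then $w$ lies in
\[
A_{y,v'}=\{w\in B_{\rho^4}:a_{2\ell}u_{v'}\exp(w)y\in\Omega Z\},
\]
where $\Omega\subset H$ is a fixed compact set.

Fix $y$ and $v'$, and let $A'$ be the set of points of $A_{y,v'}$ that satisfy
\eqref{eq:good}. Take a maximal disjoint family of sets $w_i+\frac12\sR_{v'}$ with
$w_i\in A'$. The sets $w_i+\sR_{v'}$ cover $A'$, and $|\sR_{v'}|\asymp\delta^9$. Hence
\begin{equation}\label{eq:packing}
\nu_y(A')\ll\theta'\delta^{-9}\,|A_{y,v'}+\sR_{v'}|.
\end{equation}
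Let $w\in A_{y,v'}$ and $w'\in w+\sR_{v'}$. Then $\|w'\|\ll\rho^4$, because
$\delta\le\rho^8$. The vectors $a_{2\ell}u_{v'}.w$ and $a_{2\ell}u_{v'}.w'$ are bounded and
differ by at most $\delta$. Therefore $a_{2\ell}u_{v'}\exp(w')y\in\sT_\delta^+Z$. By
Fubini's theorem, the invariance of $m_X$ and \eqref{eq:doubling},
\[
\int_X|A_{y,v'}+\sR_{v'}|\,dm_X(y)\ll\rho^{36}\,m_X(\sT_\delta^+Z)
\ll\rho^{36}\delta^9\cN_\delta(Z)
\]
for every $v'$. Since $m_G(\sT_{\rho^4})\asymp\rho^{36}$, \eqref{eq:law} and
\eqref{eq:packing} show that
\[
\Prob\bigl(a_{2\ell}u_vx\in Z\text{ and \eqref{eq:good} holds}\bigr)\ll\theta'\cN_\delta(Z).
\]
This proves the proposition with $3\epsilon$ in place of $\epsilon$.
\end{proof}

\section{From initial dimension to large dimension}\label{sec:bootstrap}

\begin{proposition}\label{pro:bootstrap}
There are constants $A\ge9$ and $c_2>0$ with the following property. Let
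$R\ge\hgt(x_0)^A$ and $T\ge R^A$. Suppose that $d_X(x_0,x)>T^{-1/8}$ whenever
$\vol(Hx)\le R$. Then there is $\delta\in[R^{-A},R^{-c_2}]$ such that $\mu_\tau$ is
$(\delta,\delta^{9-\epsilon_0},R^{-c_2})$-spread for all $\tau\ge\frac34\log T$.
\end{proposition}

\begin{proof}
We bound the mass of tubes of width $\rho^s$ by $\rho^{\psi(s-s_n)}$, where $\psi$ is a
fixed concave function and $s_n$ decreases by a fixed amount at each step. Put
\[
\alpha_0=9-\frac{\epsilon_0}2,\qquad b=\frac{\epsilon_0}{1000},\qquad
\psi(z)=M(1-e^{-\alpha_0z/M}),
\]
where $M$ is a large constant depending only on $\epsilon_0$. Then $\psi\le M$ everywhere,
and $\psi(z)\le0$ for $z\le0$. For $z\ge-1$ we have $0<\psi'(z)\le9-\epsilon_0/4$, and
therefore
\begin{equation}\label{eq:slope}
\varphi(\psi'(z))\ge2b\,\psi'(z).
\end{equation}
Since $\psi''=-\alpha_0\psi'/M$ and $M$ is large, Taylor's formula gives
\begin{equation}\label{eq:taylor}
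\psi(z+j)\ge\psi(z)+j\psi'(z)-b\,\psi'(z)\qquad(j\in[-4,4]).
\end{equation}

Let $D$ and $c_0$ be as in Theorem~\ref{thm:initial}, and put
\[
t=\frac{\log R}{D},\qquad\ell=\Bigl\lfloor\frac{c_0t}{M}\Bigr\rfloor,\qquad
s_n=\frac{2DM}{c_0}-nb.
\]
As $R\ge2^A$, we can make $t$ and $\ell$ as large as we like by increasing $A$. Then
$e^{-c_0t}\le\rho^M$ and $\rho^{s_0}\le e^{-Dt}$, and Theorem~\ref{thm:initial} applies to
every $\tau\ge\frac12\log T$.

\begin{claim*}
Let $n\ge0$ satisfy $s_n\ge8$, and let $\epsilon>0$. There is $c>0$, depending only on $n$,
$\epsilon$ and $X$, such that for $\ell\ge1/c$ the measure $\mu_\tau$ is
$(\rho^s,\rho^{\psi(s-s_n)-\epsilon},\rho^c)$-spread for all $s\ge4$ and all
$\tau\ge\frac12\log T+2n\ell$.
\end{claim*}

If $s\le s_n$, then $\psi(s-s_n)\le0$, and the assertion follows from
Theorem~\ref{thm:initial}(1). If $n=0$ and $s\ge s_0$, it follows from
Theorem~\ref{thm:initial}(2), since $\psi\le M$.

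Suppose that the claim holds for $n$, and let $s\ge s_{n+1}\ge8$. Put $z=s-s_n\ge-b$. By
\eqref{eq:taylor}, the measure $\mu_{\tau-2\ell}$ satisfies the hypothesis of
Proposition~\ref{pro:step} with
\[
\delta=\rho^s,\qquad\alpha=\psi'(z),\qquad
\theta=\rho^{\psi(z)-b\psi'(z)-\epsilon},\qquad\eta=\rho^c.
\]
By \eqref{eq:slope} and concavity,
\[
\psi(z)-b\psi'(z)+\varphi(\alpha)\ge\psi(z)+b\psi'(z)\ge\psi(z+b)=\psi(s-s_{n+1}).
\]
So Proposition~\ref{pro:step} and \eqref{eq:semigroup} give the claim for $n+1$, with
$2\epsilon$ in place of $\epsilon$ and a smaller $c$. This proves the claim.

Apply the claim with $\epsilon=1$, the last $n$ for which $s_n\ge8$, and $s=9+\sqrt M$.
Then $s_n\le9$. Since $M$ is large,
\[
\psi(s-s_n)-1\ge\psi(\sqrt M)-1\ge\alpha_0\sqrt M-42\ge(9-\epsilon_0)s.
\]
Put $\delta=\rho^s$. The numbers $n$ and $s$ are constants that do not depend on $A$, and
$\ell\asymp\log R$. So for large $A$ and small $c_2$ we have $2n\ell\le\frac14\log T$,
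$R^{-A}\le\delta\le R^{-c_2}$ and $\rho^c\le R^{-c_2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $A$ be as in Proposition~\ref{pro:bootstrap}. Take $A_1=A$, $A_2=8$ and $A_3\ge A$.
Suppose that statement (2) fails. Let $\delta$ be given by
Proposition~\ref{pro:bootstrap}, and put $t=\frac14\log(1/\delta)$ and $\tau=\log T-t$.
Since $1/\delta\le R^A\le T$, we have $\tau\ge\frac34\log T$. So $\mu_\tau$ is
$(\delta,\delta^{9-\epsilon_0},R^{-c_2})$-spread. By \eqref{eq:semigroup} and
Lemma~\ref{lem:mixing},
\[
\Bigl|\int\phi\,d\mu_{\log T}-\int\phi\,dm_X\Bigr|
\ll\cS(\phi)\bigl(e^{-\tau}+\delta^{\epsilon_0}+R^{-c_2}\bigr)\ll\cS(\phi)R^{-2\kappa},
\]
where $\kappa=\frac12\min\{1,c_2\epsilon_0\}$. Since $R\ge2^{A_3}$, the implied constant is
at most $R^\kappa$ once $A_3$ is large. This is statement (1). \qed

\end{document}
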